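\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\newcommand{\HG}[5]{{}_{#1}F_{#2}\left(\genfrac..{0pt}{}{#3}{#4};#5\right)}

\title[Zeta polynomials of extremal weight enumerators]{The Riemann hypothesis for extremal weight enumerators via finite free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
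\keywords{Self-dual codes; Duursma zeta function; Finite free convolution; Hypergeometric polynomials; Zeros}
\subjclass[2020]{Primary: 94B05; Secondary: 11T71, 30C15, 33C20}

\begin{document}

\begin{abstract}
In 2001 Duursma asked whether the zeta polynomial of every extremal self-dual weight enumerator has all its zeros on the circle $|T|=q^{-1/2}$. We prove that it does, for each of the Types I, II, III, IV and for every length, and that the zeros are simple. The same holds for the extremal enumerators that change sign under the MacWilliams transform, including those of Ozeki. We write the zeta polynomial as a finite free multiplicative convolution and find coordinates in which it splits into elementary hypergeometric blocks, each of which preserves real zeros. We also obtain the limiting distribution of the zeros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

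To the weight enumerator of a linear code over $\mathbb F_q$, Duursma \cite{D99,D01a} attached a polynomial $P(T)$, defined in \eqref{eq:defzeta} below, which plays the role of the numerator of the zeta function of a curve. For a self-dual code, $P$ satisfies the same functional equation as for a curve. The enumerator is said to satisfy the \emph{Riemann hypothesis} if all zeros of $P$ lie on the circle $|T|=q^{-1/2}$.

Not every self-dual code has this property. Duursma observed it, however, for the \emph{extremal} enumerators of the four classical types, that is, those whose minimum distance attains the Mallows--Sloane bound \cite{MS73}. He posed the problem of deciding whether all extremal weight enumerators satisfy the Riemann hypothesis \cite{D01b}; see also \cite[Chapter 4]{JK}. The problem concerns the enumerators of all lengths, whether or not they belong to a code.

In \cite{D03}, Duursma found explicit formulas for the extremal zeta polynomials. For Type IV and length $n\equiv0\pmod 6$ he identified them with ultraspherical polynomials, which settles that case. Okuda \cite{Ok} deduced from it the case of Type IV and $n\equiv 4\pmod 6$. To the best of our knowledge, the problem has remained open for Types I, II and III. Chinen \cite{C05,C20} studied the same question for enumerators that change sign under the MacWilliams transform, such as the formal weight enumerators of Ozeki \cite{Oz}. He also showed that outside the classical types there are extremal polynomials for which the Riemann hypothesis fails \cite{C19}. Thus extremality alone cannot explain the location of the zeros.

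Our tool comes from the work of Mart\'{\i}nez-Finkelshtein, Morales and Perales \cite{MMP}. They locate the zeros of a hypergeometric polynomial by factoring it, with respect to the finite free multiplicative convolution $\boxtimes_n$ of \cite{MSS,Sz}, into blocks whose effect on zeros is known. This requires no orthogonality. With it we prove the following (Theorem~\ref{thm:main}):

\begin{quote}
\emph{The zeta polynomial of every extremal enumerator of Type I, II, III or IV, whether invariant or anti-invariant under the MacWilliams transform, has only simple zeros, and all of them lie on the circle $|T|=q^{-1/2}$.}
\end{quote}

Here is an outline. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:conv} we derive Duursma's formulas for all types and both signs at once. They say that, apart from an explicit factor of degree at most $2$, the zeta polynomial is a convolution
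$$
R(T)\boxtimes_D \HG21{-D,\ M+1}{-D-M}{-T}
$$
with an explicit polynomial $R$ (Corollary~\ref{cor:conv}). For Types I and II, a positive proportion of the zeros of $R$ lies off the critical circle, so this factorization is not enough. We therefore write the convolution as an integral over a chord, which does not depend on coordinates, and pass to coordinates in which the critical circle is a line through a center of rotational symmetry.

Section~\ref{sec:zeros} contains the new part of the argument. In these coordinates, the zeta polynomial becomes the numerator of
$$
\prod_{j}\left(t\frac{d}{dt}+b_j\right)\ \frac{\sin a\gamma-t\sin (a-1)\gamma}{1-2t\cos\gamma+t^2},\qquad \gamma\in\{\pi/3,\pi/4\}.
$$
Each factor is the convolution with a ${}_2F_1$ block. The parameters $b_j$ are determined by the zeros of a Mellin transform. We show that they are real and lie in a range where each block preserves real zeros. Finally, Section~\ref{sec:asymp} describes the limiting zero distribution.

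\section{Preliminaries}\label{sec:prelim}

\subsection{Weight enumerators and their zeta polynomials}\

Let $q>1$, and let
\begin{equation}\label{eq:W}
W(x,y)=x^n+\sum_{j=d}^nA_jx^{n-j}y^j,\qquad A_d\ne0,\quad d\ge 2.
\end{equation}
The \textbf{zeta polynomial} of $W$ is the unique polynomial $P$ of degree at most $n-d$ such that
\begin{equation}\label{eq:defzeta}
[T^{n-d}]\ \frac{P(T)}{(1-T)(1-qT)}\,\bigl(y(1-T)+xT\bigr)^n=\frac{W(x,y)-x^n}{q-1},
\end{equation}
where $[T^k]$ extracts the coefficient of $T^k$.

A \textbf{type} is one of the four pairs $(q,c)$ in Table~\ref{tab:types}. It determines two linear maps,
$$
\sigma(x,y)=\left(\frac{x+(q-1)y}{\sqrt q},\ \frac{x-y}{\sqrt q}\right),\qquad \tau(x,y)=(x,\,e^{2\pi i/c}y),
$$
the first of which is the MacWilliams transform.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline Type & $(q,c)$ & $f$ & $\varphi$ & $\chi$ & $E(T)$\\
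\hline I & $(2,2)$ & $x^2+y^2$ & $xy(x^2-y^2)$ & $x^4-6x^2y^2+y^4$ & $1$\\
\hline II & $(2,4)$ & $x^8+14x^4y^4+y^8$ & $xy(x^4-y^4)$ & $(x^4+y^4)(x^8-34x^4y^4+y^8)$ & $1-2T+2T^2$\\
\hline III & $(3,3)$ & $x^4+8xy^3$ & $y(x^3-y^3)$ & $x^6-20x^3y^3-8y^6$ & $1+3T^2$\\
\hline IV & $(4,2)$ & $x^2+3y^2$ & $y(x^2-y^2)$ & $x^3-9xy^2$ & $1+2T$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The four types. The factor $E$ is used in Section~\ref{sec:conv}.}\label{tab:types}
\end{table}

We write $\kappa=\deg\varphi$. One has $\varphi\circ\sigma=\varphi$, $\varphi\circ\tau=e^{2\pi i/c}\varphi$, $\chi\circ\sigma=-\chi$ and $\chi\circ\tau=\chi$. Gleason's theorem, with its extensions to $q=3,4$ (see \cite{RS}), states that the polynomials invariant under $\sigma$ and $\tau$ form the ring $\C[f,\varphi^c]$. It implies that, for a homogeneous $K$ and $\eps\in\{0,1\}$,
\begin{equation}\label{eq:gleason}
K\circ\tau=K,\quad K\circ\sigma=(-1)^\eps K\qquad\Longleftrightarrow\qquad K\in\chi^\eps\,\C[f,\varphi^c].
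\end{equation}
Indeed, for the four types $\chi^2$ equals $f^4-16\varphi^2$, $f^3-108\varphi^4$, $f^3-64\varphi^3$ and $f^3-27\varphi^2$, respectively. So $\C[f,\varphi^c]=\C[f,\chi^2]$. If $\eps=1$, then $\chi K$ lies in this ring. Its expansion contains no pure power of $f$, because $f$ and $\chi$ are coprime.

\begin{definition}
An \textbf{enumerator} of a given type and of sign $(-1)^\eps$ is a polynomial \eqref{eq:W} that satisfies \eqref{eq:gleason}. Its length can be written uniquely as
\begin{equation}\label{eq:length}
n=c\kappa m+v\deg f+\eps\deg\chi,\qquad m,v\in\mathbb Z_{\ge0},\quad v\deg f<c\kappa.
\end{equation}
It is \textbf{extremal} if $d=c(m+1)$.
\end{definition}

For $\eps=0$ these are the extremal weight enumerators of \cite{MS73,RS}. For instance, $d=4\lfloor n/24\rfloor+4$ for Type II. Ozeki's formal weight enumerators are those of Type II with $\eps=1$. There is exactly one extremal enumerator for each positive length \eqref{eq:length}; see Remark~\ref{rem:exist}.

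\subsection{Multiplicative convolution and hypergeometric blocks}\

Let $(b)_k=b(b+1)\cdots(b+k-1)$. For polynomials $p=\sum p_jt^j$ and $\tilde p=\sum\tilde p_jt^j$ of degree at most $n$, the \textbf{finite free multiplicative convolution} is
$$
[p\boxtimes_n\tilde p](t)=\sum_{j=0}^n(-1)^{n-j}\binom nj^{-1}p_j\,\tilde p_j\,t^j .
$$
Convolving hypergeometric polynomials concatenates their parameters \cite[Theorem 3.1]{MMP}. We need only the blocks of \cite[Remark 4.1]{MMP}. Put $\theta=t\,d/dt$. Since $(b+1)_j/(b)_j=1+j/b$,
\begin{equation}\label{eq:block}
p\boxtimes_n\HG21{-n,\ b+1}{b}{t}=\frac{(-1)^n}{b}\,(\theta+b)\,p .
\end{equation}
Up to a constant, this operation does not depend on $n$. We therefore call the operator $\theta+b$ itself a \textbf{block}, allow $b=0$, and apply it to power series and rational functions. If $h$ is a polynomial, then $h(\theta)$ is a constant times a product of blocks, and $h(\theta)t^k=h(k)t^k$ for all $k\in\mathbb Z$.

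\section{Zeta polynomials as convolutions}\label{sec:conv}

Throughout this section $W$ is an enumerator of a fixed type and of sign $(-1)^\eps$, with zeta polynomial $P$. We set
\begin{equation}\label{eq:notation}
Q(T)=E(T)P(T)=\sum_jQ_jT^j,\qquad N=n-\kappa,\qquad M=d-c-1,\qquad D=N-2M .
\end{equation}
Coefficients with negative index are zero. Since $c$ divides $d$, we have $M\ge-1$.

\subsection{A differential identity}\

Consider the operator
$$
\DD=\varphi\left(\frac{\partial}{\partial x},\ \frac1{q-1}\frac{\partial}{\partial y}\right).
$$
The next two propositions are essentially due to Duursma \cite{D03} when $\eps=0$; see \cite{C05,C20} for anti-invariant versions. We prove them in the form that we need.

\begin{proposition}\label{prop:diff}
The polynomial $Q$ has degree $D$, and $Q_D=(-1)^\eps q^{D/2}Q_0\ne0$. If $N\ge0$, then for some constant $C\neq0$,
\begin{equation}\label{eq:diff}
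\DD W=C\sum_{j=0}^N\binom NjQ_{j-M}\,y^j(x-y)^{N-j}.
\end{equation}
\end{proposition}

\begin{proof}
Put $u=x-y$ and write $W=\sum_{j=0}^n\binom njB_jy^ju^{n-j}$. Note that $x^n=(u+y)^n$ and $y(1-T)+xT=y+uT$. Hence \eqref{eq:defzeta} says that $B_j=1$ for $j<d$, and that $(B_{d+j}-1)/(q-1)$ is the coefficient of $T^j$ in $P(T)/((1-T)(1-qT))$. The coefficients of $P$ are therefore given by
\begin{equation}\label{eq:Pj}
(q-1)P_j=B_{j+d}-(q+1)B_{j+d-1}+qB_{j+d-2},\qquad 2-d\le j\le n-d .
\end{equation}
In particular, $(q-1)P_0=B_d-1=A_d/\binom nd\ne0$.

The map $\sigma$ replaces $(y,u)$ by $(u/\sqrt q,\sqrt q\,y)$, so $B_{n-j}=(-1)^\eps q^{n/2-j}B_j$. Thus $B_j=(-1)^\eps q^{j-n/2}$ for $j>n-d$. By \eqref{eq:Pj}, $P_j=0$ for $j>n+2-2d$, and
$$
(q-1)P_{n+2-2d}=(-1)^\eps q^{n/2+1-d}(B_d-1).
$$
For each type, $n+2-2d+\deg E=D$, and $E$ has leading coefficient $q^{(\deg E)/2}$. This gives the first assertion.

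Let $L$ be the linear functional on polynomials in $S$ of degree at most $n$ with $L[S^j]=B_j$. Then $W=L[(x+(S-1)y)^n]$, and so
$$
\DD W=\frac{n!}{N!}\,L\left[\varphi\Bigl(1,\frac{S-1}{q-1}\Bigr)(u+Sy)^N\right].
$$
From Table~\ref{tab:types} one checks that
$$
\varphi\Bigl(1,\frac{S-1}{q-1}\Bigr)=-(q-1)^{-c-1}\,(S-1)(S-q)\,S^{c-1}E(1/S).
$$
By \eqref{eq:Pj}, $L[S^k(S-1)(S-q)]=(q-1)P_{k+2-d}$ for $0\le k\le n-2$. We apply this with $k=j+c-1-l$, where $0\le j\le N$ and $0\le l\le\deg E$. These values are in range, since $\deg E\le c-1$ and $\kappa\ge c+1$. It follows that the coefficient of $\binom Njy^ju^{N-j}$ in $\DD W$ is a fixed nonzero multiple of $\sum_lE_lP_{j-M-l}=Q_{j-M}$.
\end{proof}

\begin{proposition}\label{prop:extremal}
Let $W$ be extremal, so that $M=cm-1$. If $m=0$, then $\DD W=0$. If $m\ge1$, then $\DD W$ is a nonzero multiple of
\begin{equation}\label{eq:F}
F=\varphi^Mf^v\chi^\eps .
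\end{equation}
\end{proposition}

\begin{proof}
The map $\sigma$ preserves both $\varphi$ and the quadratic form $x^2+(q-1)y^2$. The operator $\DD$ is $\varphi$ evaluated at the gradient for this form, so it commutes with $\sigma$. Hence $(\DD W)\circ\sigma=(-1)^\eps\DD W$.

The two monomials of $\DD$ have orders $1$ and $c+1$ in $\partial/\partial y$. Therefore every exponent of $y$ in $\DD W$ is congruent to $-1$ modulo $c$ and is at least $M'=\max(M,c-1)$. In particular, $(\DD W)\circ\tau=e^{-2\pi i/c}\DD W$.

Up to scalars, the group generated by $\sigma$ and $\tau$ permutes the linear factors of $\varphi$ transitively. Indeed, $\sigma$ takes $y$ to $x-y$, powers of $\tau$ take $x-y$ to all factors of $x^c-y^c$, and for $q=2$ the map $\sigma$ takes $x+y$ to $x$. Since $y^{M'}$ divides $\DD W$, we get $\DD W=\varphi^{M'}K$ for a polynomial $K$. As $M'\equiv-1\pmod c$, this $K$ satisfies \eqref{eq:gleason}. Thus $K=\chi^\eps K_0$, where $K_0\in\C[f,\varphi^c]$ is zero or homogeneous of degree
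\begin{equation}\label{eq:degK}
c\kappa m+v\deg f-\kappa(M'+1).
\end{equation}

If $m=0$, this number is negative, so $K_0=0$. If $m\ge1$, it equals $v\deg f<\deg\varphi^c$, so $K_0$ is a multiple of $f^v$. The multiple is nonzero by \eqref{eq:diff}, because $Q_0\ne0$ and $0\le M\le 2M+D=N$.
\end{proof}

\begin{remark}\label{rem:exist}
For each positive length \eqref{eq:length}, a triangular linear system gives a unique $W\in\chi^\eps\C[f,\varphi^c]$ with $W=x^n+O(y^{c(m+1)})$. Clearly $W\neq x^n$. If $d>c(m+1)$, then \eqref{eq:degK} is negative, so $\DD W=0$, in contradiction with \eqref{eq:diff}. Hence this $W$ is extremal.
\end{remark}

\subsection{The convolution and the chord integral}\

For a binary form $F$ of degree $N$ and vectors $\alpha,\beta\in\C^2$, define
$$
I_F(\alpha,\beta)=\int_0^1F\bigl((1-s)\alpha+s\beta\bigr)\,ds .
$$
If $F(u\alpha+y\beta)=\sum_jF_jy^ju^{N-j}$, then Euler's beta integral gives
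\begin{equation}\label{eq:beta}
(N+1)\,I_F(\alpha,T\beta)=\sum_{j=0}^N\binom Nj^{-1}F_jT^j .
\end{equation}

\begin{corollary}\label{cor:conv}
Let $W$ be extremal with $m\ge1$, and let $F$ be as in \eqref{eq:F}. Put $\alpha=(1,0)$, $\beta=(1,1)$ and $R(T)=T^{-M}F(1+T,T)$. Then, up to nonzero constant factors,
\begin{equation}\label{eq:chord}
T^MQ(T)=I_F(\alpha,T\beta)
\end{equation}
and
\begin{equation}\label{eq:conv}
Q(T)=R(T)\boxtimes_D\HG21{-D,\ M+1}{-D-M}{-T}.
\end{equation}
\end{corollary}

\begin{proof}
Since $(x,y)=(x-y)\alpha+y\beta$, Propositions~\ref{prop:diff} and \ref{prop:extremal} show that $Q_{j-M}$ is proportional to $F_j/\binom Nj$. Now \eqref{eq:chord} follows from \eqref{eq:beta}. The coefficient of $T^j$ in the ${}_2F_1$ polynomial is $(-1)^j\binom Dj\binom NM/\binom N{M+j}$, which gives \eqref{eq:conv}.
\end{proof}

\begin{example}
For Type I and $n=8$ we have $M=1$, $N=4$ and $F(1+T,T)=T+3T^2+2T^3$. So $P$ is proportional to $\frac14+\frac36T+\frac24T^2$, that is, to $1+2T+2T^2$. This is the zeta polynomial of the extended Hamming code.
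\end{example}

\begin{remark}
The second factor in \eqref{eq:conv} is the ultraspherical polynomial $C_D^{(M+1)}$ written on the unit circle, and all its zeros lie there. If the zeros of $R$ lie on $|T|=q^{-1/2}$, then so do those of $Q$, by Szeg\H{o}'s composition theorem \cite{Sz}. This already covers Type IV, and Type III with $v=\eps=0$. For Types I and II, however, $R$ is divisible by $(1+T)^M(1+2T)^M$, whose zeros are off the circle. The proof below treats all cases together and does not use this remark.
\end{remark}

\subsection{Adapted coordinates}\

The integral in \eqref{eq:chord} is unchanged by a linear change of coordinates. Let $r=4$ for Types I and II, let $r=3$ for Types III and IV, and put $\omega=e^{2\pi i/r}$. We use the coordinates $(X,Y)$ of Table~\ref{tab:coords}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
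\hline Type & $r$ & $X$ & $Y$ & $\xi$ & $a$ & $\Psi(w)$\\
\hline I & $4$ & $x-iy$ & $x+iy$ & $1-i$ & $v$ & $(1+w)^\eps$\\
\hline II & $4$ & $x-iy$ & $x+iy$ & $1-i$ & $M$ & $(1+14w+w^2)^v(1+w)^\eps(1-34w+w^2)^\eps$\\
\hline III & $3$ & $x-\omega y$ & $x+2\omega y$ & $1-\omega$ & $v$ & $(w+8)^v(w^2-20w-8)^\eps$\\
\hline IV & $3$ & $x-i\sqrt3y$ & $x+i\sqrt3y$ & $1-i\sqrt3$ & $v$ & $(1+w)^\eps$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Adapted coordinates. In every row, $|\xi|=\sqrt q$.}\label{tab:coords}
\end{table}

\begin{proposition}\label{prop:coords}
Let $W$ be extremal with $m\ge1$. With the data of Table~\ref{tab:coords}, let $G(X,Y)$ be the binary form of degree $N$ such that
$$
G(1,z)=z^a\,\Phi(z^r),\qquad \Phi(w)=(1-w)^M\Psi(w).
$$
Then $T^MQ(T)$ is a nonzero constant multiple of $I_G\bigl((1,1),\,\xi T\,(1,\omega)\bigr)$.
\end{proposition}

\begin{proof}
In the new coordinates, $\alpha$ becomes $(1,1)$ and $\beta$ becomes $\xi\,(1,\omega)$. By \eqref{eq:chord}, it remains to see that $F$ becomes a nonzero multiple of $G$. This follows from the identities below, in which $\varphi,f,\chi$ are evaluated at $(x,y)$:
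\begin{align*}
\text{I:}&& 8i\,\varphi&=Y^4-X^4, & f&=XY, & 2\chi&=X^4+Y^4;\\
\text{III:}&& 9\omega\,\varphi&=X(Y^3-X^3), & 9f&=Y(Y^3+8X^3), & -27\chi&=Y^6-20X^3Y^3-8X^6;\\
\text{IV:}&& 6\sqrt3\,i\,\varphi&=Y^3-X^3, & f&=XY, & 2\chi&=X^3+Y^3 .
\end{align*}
For Type II the three forms keep their shape:
$$
\varphi(X,Y)=-8i\,\varphi(x,y),\qquad f(X,Y)=16f(x,y),\qquad \chi(X,Y)=-64\chi(x,y).
$$
All of these identities are verified by expansion.
\end{proof}

\section{Zeros of extremal zeta polynomials}\label{sec:zeros}

In this section $r\ge3$ is an integer, and
$$
\gamma=\pi/r,\qquad\omega=e^{2i\gamma},\qquad \Delta(t)=(1-e^{i\gamma}t)(1-e^{-i\gamma}t)=1-2t\cos\gamma+t^2 .
$$

\subsection{The effect of a single block}\

Let $\RR$ be the class of rational functions $g=p/\Delta^k$, $k\ge1$, where $p\ne0$ is a real polynomial of degree less than $2k$ whose zeros are all real and, except possibly for $t=0$, simple. We write $\ord g=2k-\deg p\ge1$ for the order of vanishing of $g$ at infinity.

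The next lemma is a Rolle argument of a kind that goes back to Laguerre. Compare \cite[Chapter 4]{Br}, where the denominator is a power of $1-t$.

\begin{lemma}\label{lem:block}
If $g\in\RR$ and $0\le b\le\ord g$, then $(\theta+b)g\in\RR$ and $\ord\,(\theta+b)g\ge\ord g$.
\end{lemma}

\begin{proof}
We have $(\theta+b)g=p_1/\Delta^{k+1}$, where
$$
p_1=(tp'+bp)\Delta-kt\Delta'p .
$$
This polynomial does not vanish at the zeros of $\Delta$, so $p_1\ne0$. Its degree is at most $\deg p+2$, which proves the inequality between the orders. Its coefficient of $t^{\deg p+2}$ is $b-\ord g$ times the leading coefficient of $p$.

Let $p$ vanish to order $n_0\ge0$ at the origin, and let $n_1=\deg p-n_0$ be the number of its other zeros. Then $p_1$ vanishes at the origin to order at least $n_0$.

On each of the half-lines $t>0$ and $t<0$, the function $U=|t|^bg$ satisfies $tU'=|t|^b(\theta+b)g$. Between two consecutive zeros of $U$ there is an extremum of $U$, and hence a zero of $p_1$ of odd multiplicity. An endpoint of the half-line may serve as a zero here, provided that $U$ tends to $0$ there. Now $U$ tends to $0$ at the origin unless $b=n_0=0$, and at $\pm\infty$ unless $b=\ord g$. The two exceptions exclude each other, which leaves three cases.
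\begin{itemize}
\item If neither exception occurs, we find $n_1+2$ zeros of odd multiplicity in $\R\setminus\{0\}$. With the origin, this accounts for $\deg p+2$ zeros of $p_1$.
\item If $b=\ord g$, we find $n_1$ such zeros. With the origin, this accounts for $\deg p$ zeros, while $\deg p_1\le\deg p+1$.
\item If $b=n_0=0$, we find $n_1$ such zeros, and $p_1(0)=0$. This accounts for $\deg p+1$ zeros.
\end{itemize}
In each case at most one zero of $p_1$, counted with multiplicity, remains. It is real because $p_1$ is real. It cannot coincide with one of the zeros found in $\R\setminus\{0\}$, since that zero would then have multiplicity $2$.
\end{proof}

\subsection{Binary forms with rotational symmetry}\

For a real polynomial $\Phi=\sum_{j=0}^J\Phi_jw^j$ of degree $J$, consider the nonzero rational function
\begin{equation}\label{eq:mellin}
\mu_\Phi(s)=\sum_{j=0}^J\frac{\Phi_j}{s+j}.
\end{equation}
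For $s>0$ it is the Mellin transform $\int_0^1\Phi(w)w^{s-1}dw$.

\begin{theorem}\label{thm:general}
Let $G$ be a binary form of degree $N$ with $G(1,z)=z^a\Phi(z^r)$, where $a\ge0$ is an integer and $\Phi\ne0$ is a real polynomial. Suppose that all zeros of $\mu_\Phi$ in $\C$ belong to the real interval
\begin{equation}\label{eq:range}
\left[-\frac{N-a}{r},\ \frac ar\right].
\end{equation}
Then all nonzero zeros of the polynomial $I(\lambda)=I_G\bigl((1,1),\lambda(1,\omega)\bigr)$ are simple and lie on the unit circle.
\end{theorem}

\begin{proof}
\emph{Step 1: the blocks.} Put
$$
h(k)=(k)_{N+1}\sum_{j=0}^J\frac{\Phi_j}{k+a+rj}=\frac{(k)_{N+1}}r\,\mu_\Phi\Bigl(\frac{k+a}r\Bigr).
$$
Since $0\le a+rj\le N$, this is a nonzero real polynomial in $k$. By \eqref{eq:range}, all its zeros lie in $[-N,0]$. Moreover,
\begin{equation}\label{eq:intzeros}
h(-l)=0\qquad\text{for }l\in\{0,1,\dots,N\},\quad l\not\equiv a\pmod r .
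\end{equation}
Let
$$
H_0(t)=\frac{\sin a\gamma-t\sin(a-1)\gamma}{\Delta(t)},\qquad H=h(\theta)H_0 .
$$
For real $t$, $H_0(t)$ is the imaginary part of $e^{ia\gamma}/(1-e^{i\gamma}t)$. Its expansions at $0$ and at $\infty$ are therefore
\begin{equation}\label{eq:H0}
H_0(t)=\sum_{k\ge0}\sin\bigl((a+k)\gamma\bigr)\,t^k,\qquad H_0(t)=-\sum_{l\ge1}\sin\bigl((a-l)\gamma\bigr)\,t^{-l}.
\end{equation}
By \eqref{eq:intzeros}, $h(0)\sin a\gamma=0$. So the corresponding expansions of $H$ are
\begin{equation}\label{eq:H}
H(t)=\sum_{k\ge1}h(k)\sin\bigl((a+k)\gamma\bigr)\,t^k,\qquad H(t)=-\sum_{l\ge1}h(-l)\sin\bigl((a-l)\gamma\bigr)\,t^{-l}.
\end{equation}

\emph{Step 2: $H\in\RR$.} The numerator of $H_0$ is nonzero and has degree at most $1$, so $H_0\in\RR$. The blocks of $h(\theta)$ commute, and we may choose the order in which to apply them.

First apply the blocks $\theta+l$ given by \eqref{eq:intzeros}, once each, in increasing order of $l$. In the expansion \eqref{eq:H0} at infinity, the term $t^{-l'}$ is absent if $l'\equiv a\pmod r$. Otherwise it is removed by the block $\theta+l'$. Thus, when the turn of $\theta+l$ comes, the current function has order at least $l$, and Lemma~\ref{lem:block} applies.

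After these blocks we have a function in $\RR$ of order at least $N+1$. Every remaining block is $\theta+b$ with $0\le b\le N$, so Lemma~\ref{lem:block} applies to each of them in turn. Hence $H\in\RR$.

\emph{Step 3: the relation between $H$ and $I$.} Let $|t|$ be small, put $\eta=e^{-i\gamma}t$, and consider
$$
\Omega=\int_1^\omega\frac{G(1,z)}{(1-\eta z)^{N+2}}\,dz ,
$$
taken along the two radii from $1$ to $0$ and from $0$ to $\omega$. We have
$$
(1-\eta z)^{-N-2}=\sum_{k\ge1}\frac{(k)_{N+1}}{(N+1)!}(\eta z)^{k-1},\qquad
\int_1^\omega z^{k+a-1}\Phi(z^r)\,dz=(\omega^{k+a}-1)\sum_j\frac{\Phi_j}{k+a+rj}.
$$
Also $\eta^{k-1}(\omega^{k+a}-1)=2ie^{i(a+1)\gamma}\sin((a+k)\gamma)\,t^{k-1}$. Therefore
$$
\Omega=\frac{2ie^{i(a+1)\gamma}}{(N+1)!}\cdot\frac{H(t)}t .
$$
On the other hand, substitute $Y=z/(1-\eta z)$. Then $1+\eta Y=1/(1-\eta z)$, and $\Omega$ becomes the integral of the polynomial $G(1+\eta Y,Y)$ from $Y=1/(1-\eta)$ to $Y=\omega/(1-\omega\eta)$. Integrating along the straight segment gives
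$$
\Omega=\frac{\omega-1}{(1-\eta)(1-\omega\eta)}\ I_G\left(\frac{(1,1)}{1-\eta},\ \frac{(1,\omega)}{1-\omega\eta}\right).
$$
We compare the two expressions and use the homogeneity of $G$. For some constant $C\ne0$, we obtain the identity of rational functions
\begin{equation}\label{eq:HI}
H(t)=\frac{C\,t}{\Delta(t)\,(1-e^{-i\gamma}t)^N}\ I\bigl(\lambda(t)\bigr),\qquad\lambda(t)=\frac{1-e^{-i\gamma}t}{1-e^{i\gamma}t}.
\end{equation}
In particular, $I\not\equiv0$.

\emph{Step 4: the zeros of $I$.} The M\"obius map $\lambda(t)$ takes $\R\cup\{\infty\}$ onto the unit circle, and it takes the two zeros of $\Delta$ to $0$ and $\infty$. Let $\lambda(t_0)\in\C\setminus\{0\}$ be a zero of $I$ of multiplicity $k_0$.

If $t_0\notin\{0,\infty\}$, then by \eqref{eq:HI}, $t_0$ is a zero of $H$ of multiplicity $k_0$. Since $H\in\RR$, the point $t_0$ is real and $k_0=1$.

If $t_0=0$, then $H$ vanishes there to order $1+k_0$. If $t_0=\infty$, it vanishes there to order $N+1+k_0$. But $h$ has no zeros outside $[-N,0]$, and $\sin j\gamma$ does not vanish for two consecutive integers $j$. By \eqref{eq:H}, these two orders are at most $2$ and $N+2$, respectively. So again $k_0=1$, and $|\lambda(t_0)|=1$.
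\end{proof}

\begin{remark}
Let $-b_1,\dots,-b_s$ be the zeros of $h$. For real $t$, the function $H(t)/h(1)$ is the imaginary part of
$$
e^{i(a+1)\gamma}\,t\ \HG{s+1}{s}{1,\ b_1+2,\ \dots,\ b_s+2}{b_1+1,\ \dots,\ b_s+1}{e^{i\gamma}t}.
$$
Step 2 is the factorization of this hypergeometric function into the blocks \eqref{eq:block}, in the manner of \cite{MMP}.
\end{remark}

\subsection{The parameters of the blocks}\

It remains to verify the hypothesis of Theorem~\ref{thm:general} for the polynomials of Table~\ref{tab:coords}.

\begin{lemma}\label{lem:mellin}
Let $\Psi$ be a real polynomial of degree $\delta$ whose zeros are real and nonzero, $\delta_-$ of them negative. Let $M\ge1$, $\Phi=(1-w)^M\Psi$ and $J=M+\delta$. Then $\rho(s)=(s)_{J+1}\,\mu_\Phi(s)$ is a nonzero polynomial of degree at most $\delta$. It has at least $\delta_-$ zeros in $[-J,0]$, counted with multiplicity.
\end{lemma}

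\begin{proof}
By \eqref{eq:mellin}, $\rho$ is a nonzero polynomial. The beta integral gives
$$
\mu_\Phi(s)=\sum_j\frac{M!\,\Psi_j}{(s+j)_{M+1}}=O(s^{-M-1}),\qquad s\to\infty,
$$
so $\deg\rho\le\delta$.

Assume first that none of $\Phi_0,\dots,\Phi_J$ vanishes. By Descartes' rule of signs for $\Phi(-w)$, there are at least $\delta_-$ indices $j$ with $\Phi_j\Phi_{j+1}>0$. For each such $j$, the function $\mu_\Phi$ has infinite limits of opposite signs at the two ends of $(-j-1,-j)$, so it vanishes in this interval.

In general, $\Psi$ lies in the closure of the open set of real polynomials of degree $\delta$ with simple, real, nonzero zeros, $\delta_-$ of them negative. Each $\Phi_j$ is a nonzero linear functional of $\Psi$. So $\Psi$ is a limit of polynomials covered by the first case. The corresponding polynomials $\rho$ converge to the given $\rho\ne0$, and the claim follows from Hurwitz's theorem.
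\end{proof}

\begin{proposition}\label{prop:range}
In the setting of Proposition~\ref{prop:coords}, all zeros of $\mu_\Phi$ belong to the interval \eqref{eq:range}.
\end{proposition}

\begin{proof}
The interval \eqref{eq:range} contains $[-J,0]$, because $a\ge0$ and $a+rJ\le N$. If $\eps=0$, or if the type is I or IV, then all zeros of $\Psi$ are negative, and Lemma~\ref{lem:mellin} proves the claim.

In the two remaining cases we use the following observation. Let $\Psi_0\neq0$ be a polynomial with nonnegative coefficients, and let $s>0$. The probability density on $[0,1]$ proportional to $w^{s-1}(1-w)^M\Psi_0(w)$ has mean at least $s/(s+M+1)$. Indeed, this is the mean when $\Psi_0=1$, and a nondecreasing weight cannot lower it.

\emph{Type II, $\eps=1$.} Here $\delta=\delta_-+2$, and the interval \eqref{eq:range} is $[-J-M/4,\,M/4]$. By Lemma~\ref{lem:mellin}, it suffices to find two zeros of $\mu_\Phi$ in this interval but outside $[-J,0]$. With $\Psi_0=(1+w)(1+14w+w^2)^v$,
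$$
\mu_\Phi(s)=\int_0^1(1-34w+w^2)\,w^{s-1}(1-w)^M\Psi_0(w)\,dw,\qquad s>0 .
$$
This tends to $+\infty$ as $s\downarrow0$. At $s=M/4$ it is negative, because $1-34w+w^2\le1-33w$ on $[0,1]$ and the mean above is at least $M/(5M+4)\ge1/9$. So there is a zero $s_0\in(0,M/4)$. Since $\Phi_{J-j}=(-1)^M\Phi_j$, we have $\mu_\Phi(-J-s)=(-1)^{M+1}\mu_\Phi(s)$. Hence $-J-s_0$ is a second zero.

\emph{Type III, $\eps=1$.} Here $\delta=\delta_-+1$, and the interval \eqref{eq:range} is $[-J-M/3,\,v/3]$, so one more zero is needed. Reversing the coefficients in \eqref{eq:mellin} gives, for $s>0$,
$$
(-1)^{M+1}\mu_\Phi(-J-s)=\int_0^1(1-20w-8w^2)\,w^{s-1}(1-w)^M(1+8w)^v\,dw .
$$
The integral tends to $+\infty$ as $s\downarrow0$. At $s=M/3$ it is negative, because the mean is at least $M/(4M+3)\ge1/7>1/20$. So $\mu_\Phi$ has a zero in $(-J-M/3,-J)$.
\end{proof}

\subsection{The Riemann hypothesis}\

\begin{theorem}\label{thm:main}
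Let $W$ be an extremal enumerator of Type I, II, III or IV, of either sign and of any length. Then all zeros of its zeta polynomial are simple and lie on the circle $|T|=q^{-1/2}$.
\end{theorem}

\begin{proof}
Since $P$ divides $Q$, it suffices to prove the statement for $Q$.

Let $m\ge1$. By Proposition~\ref{prop:coords}, $T^MQ(T)$ is a nonzero multiple of $I(\xi T)$, where $I$ is as in Theorem~\ref{thm:general} and $|\xi|=\sqrt q$. That theorem applies by Proposition~\ref{prop:range}. Since $Q(0)\ne0$, every zero $T$ of $Q$ is simple and satisfies $|\xi T|=1$.

Let $m=0$, so that $M=-1$ and $D=N+2$. If $D=0$, there are no zeros. Otherwise, $\DD W=0$ and \eqref{eq:diff} give $Q_1=\dots=Q_{D-1}=0$; for $D=1$ this condition is empty. By Proposition~\ref{prop:diff},
$$
Q(T)=Q_0\left(1+(-1)^\eps(\sqrt q\,T)^D\right),
$$
and the statement is clear.
\end{proof}

\section{Asymptotic distribution of the zeros}\label{sec:asymp}

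Once the zeros are known to lie on a circle, their distribution can be read off from the values of $P$ on a real interval. Fix a type and take $\eps=0$. Let $\nu_n$ be the normalized zero counting measure of the zeta polynomial of the extremal enumerator of length $n$.

\begin{corollary}
As $n\to\infty$, the measures $\nu_n$ converge weakly to a probability measure $\nu$ on the circle $|\zeta|=q^{-1/2}$. It is the only conjugation-invariant probability measure on this circle such that, for $0<T<q^{-1/2}$,
\begin{equation}\label{eq:potential}
\int\log\Bigl|1-\frac T\zeta\Bigr|\,d\nu(\zeta)=\frac1{\kappa-2}\,\log\left(\frac{\kappa^\kappa}{(\kappa-1)^{\kappa-1}}\ \max_{0\le s\le1}\frac{\varphi(1-s+sT,\,sT)}T\right).
\end{equation}
Moreover, $\int\zeta^{-1}d\nu(\zeta)=-1/(\kappa-2)$, so the zeros do not become uniformly distributed.
\end{corollary}

\begin{proof}
We have $F=y^Mx^{N-M}+O(y^{M+2})$. In the notation of \eqref{eq:beta}, this gives $F_M=1$ and $F_{M+1}=N-M$. Hence $Q_1/Q_0=M+1$, and
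$$
\frac{Q(T)}{Q_0}=(N+1)\binom NM\,T^{-M}\int_0^1(\varphi^Mf^v)(1-s+sT,\,sT)\,ds .
$$
For $T>0$ we have $\varphi\ge0$ and $f>0$ on the segment of integration, and $v\le3$. So the $M$-th root of the integral tends to the maximum of $\varphi$ on that segment. Also $N/M\to\kappa$, so that $\deg P/M\to\kappa-2$ and $\binom NM^{1/M}\to\kappa^\kappa/(\kappa-1)^{\kappa-1}$. The fixed factor $E$ does not affect the limit. Thus $\int\log|1-T/\zeta|\,d\nu_n$ tends to the right-hand side of \eqref{eq:potential}.

By Theorem~\ref{thm:main}, every $\nu_n$ is carried by the circle, where the integrand is continuous. So every weak limit point $\nu$ satisfies \eqref{eq:potential}, and it is conjugation-invariant because $P$ is real. For such a measure, the left-hand side of \eqref{eq:potential} equals $-\sum_{k\ge1}k^{-1}T^k\int\zeta^{-k}d\nu$. This determines all moments of $\nu$, so the limit point is unique. The last assertion holds because the reciprocals of the zeros of $Q$ sum to $-Q_1/Q_0=-(M+1)$.
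\end{proof}

\end{document}
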